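\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Lift}{\mathcal L}

\begin{document}

\title[Equilibrium Measures and Inducing Schemes]
{An Elementary Approach to Equilibrium Measures for Maps with Inducing Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37D25, 37D35, 37A35}

\begin{abstract}
We give a short proof of the theorem of Pesin and Senti on maps with inducing schemes: the Gibbs measure of the normalized induced potential lifts to the unique equilibrium measure in the class of liftable measures. The proof relies only on textbook ergodic theory. It uses no transfer operator, no approximation by finite alphabets and no regularity of the pressure, and it includes Abramov's formula for inducing times that are not first return times.
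\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Pesin and Senti \cite{PS}. Let $f$ be a continuous map of a compact space $I$ and $\varphi$ a \emph{potential} on $I$. An \emph{equilibrium measure} is a measure that maximizes
\begin{equation}\label{energy}
E(\mu):=h_\mu(f)+\int_I\varphi\,d\mu
\end{equation}
over a given class of invariant measures. An \emph{inducing scheme} models part of the dynamics by a tower over the full shift on countably many symbols. The height of the tower is a return time, though not necessarily the first one, and the measures coming from the tower are called \emph{liftable}. The theorem in question (\cite[Theorems 4.4 and 4.5]{PS}) gives conditions on $\varphi$ under which \eqref{energy} has exactly one maximizer among liftable measures, and identifies it as the lift of a Gibbs measure.

The original proof rests on four substantial results: Sarig's variational principle \cite{Sar99}, his construction of Gibbs measures through the transfer operator \cite{Sar03}, the uniqueness theorem of Buzzi and Sarig \cite{BS}, and Zweim\"uller's form of Abramov's formula \cite{Zwe} (see also Neveu \cite{Nev}). It also uses continuity of the Gurevich pressure in a parameter. The later treatments \cite{PSZ, CWZ} follow the same route. For the shift one can appeal instead to Mauldin and Urba\'nski \cite{MU}, Iommi and Yayama \cite{IY}, or K\"aenm\"aki and Reeve \cite{KR}, who build Gibbs measures on finite subalphabets and then pass to a limit.

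Our proof uses none of these results. It takes for granted only the extension theorem of Kolmogorov, the ergodic theorem, and basic entropy theory, including the classical formula of Abramov for first return maps. There are three shortcuts.

First, we write the Gibbs measure down on the whole alphabet at once. The measure of a word is the averaged weight of its two-sided extensions, and dominated convergence shows that no mass is lost. One relative entropy identity then yields both the variational inequality and its case of equality. Second, an estimate for finite partitions shows that the projection from the tower preserves entropy, because the projection is injective on each floor. Third, we apply the variational inequality to a slightly larger potential. This bounds the mean inducing time along maximizing sequences, and it follows at once that the normalized pressure is zero.

These arguments owe much to earlier work. Almost multiplicative weights, averaging, ergodicity from a lower bound on correlations, and uniqueness from an entropy estimate all go back to Bowen \cite{Bow74, Bow75}. Their versions for countable alphabets in \cite{MU, IY, KR} are the closest predecessors of Section~\ref{shift}. Relative entropy is used for uniqueness in the same way in, for example, \cite{DT}. That countable-to-one factor maps preserve entropy is known (see \cite{Buz, Zwe}), and our estimate is a finite form of the Abramov--Rokhlin argument \cite{AR}. Bounds on the mean inducing time along maximizing sequences appear, for instance, in \cite{AOS}. Our contribution is the direct route through these ideas. Its hypotheses are slightly weaker than those of \cite{PS} (see Remark~\ref{compare}).

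Our subject is the general theorem. We do not revisit the second part of \cite{PS}, where its hypotheses are verified and liftability is studied for particular interval maps.

{\bf Structure of the paper.}
Section~\ref{schemes} recalls inducing schemes and proves the formulas of Abramov and Kac. Section~\ref{shift} treats the full shift. In Section~\ref{main} we prove the main result, Theorem~\ref{maintheorem}. We end by checking that Young's theorem on statistical properties applies to the measure obtained.

\section{Inducing Schemes and Lifted Measures}\label{schemes}

Let $f:I\to I$ be a continuous map of a compact topological space. We assume that every invariant Borel probability measure has finite entropy. This is the form in which \cite{PS} uses finiteness of the topological entropy.

Let $S$ be a countable collection of disjoint Borel subsets of $I$, let $W$ be their union, and let $\tau:S\to\{1,2,\dots\}$. Denote by $\sigma$ the shift on the space $\Sigma$ of sequences $\omega=(\omega_k)_{k\ge0}$ of elements of $S$. For a word $w$ of length $|w|$, the \emph{cylinder} $[w]$ is the set of sequences beginning with $w$. We call $\{S,\tau\}$ an \emph{inducing scheme} if the following hold:
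\begin{enumerate}
\item[(H1)] for each $J\in S$, the map $f^{\tau(J)}$ sends $J$ homeomorphically onto $W$;
\item[(H2)] for each $\omega\in\Sigma$ there is exactly one point $\chi(\omega)\in I$ such that
\[
f^{\tau(\omega_0)+\dots+\tau(\omega_{k-1})}(\chi(\omega))\in\overline{\omega_k}\quad\text{for all }k\ge0;
\]
\item[(H3)] every ergodic $\sigma$-invariant probability measure that is positive on all cylinders gives full measure to $\chi^{-1}(W)$.
\end{enumerate}
Conditions (H1) and (H3) ask a little less than their namesakes in \cite{PS}, and (H2) is written in the form used there to define the coding map. Put $\tau(x)=\tau(J)$ for $x\in J$, and $\tau(\omega)=\tau(\omega_0)$. The \emph{induced map} $F:W\to W$ is $F(x)=f^{\tau(x)}(x)$. The \emph{itinerary} $\iota(x)\in\Sigma$ of $x\in W$ lists the elements of $S$ containing $x,F(x),F^2(x),\dots$

\begin{lemma}\label{coding}
The set $\iota(W)$ is Borel, and $\iota:W\to\iota(W)$ is a Borel isomorphism with inverse $\chi$ that conjugates $F$ to $\sigma$. Every measure as in {\rm (H3)} gives full measure to $\iota(W)$.
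\end{lemma}

\begin{proof}
The points satisfying the conditions in (H2) for $k<n$ form a closed set containing $\chi([\omega_0\dots\omega_{n-1}])$. These closed sets decrease to $\{\chi(\omega)\}$, so by compactness they eventually lie in any given neighborhood of $\chi(\omega)$. Thus $\chi$ is continuous.

Uniqueness in (H2) gives $\chi\circ\iota=\mathrm{id}$ and $f^{\tau(\omega)}(\chi(\omega))=\chi(\sigma\omega)$. Hence the image of the Borel map $\iota$ is the Borel set
\[
\{\omega:\chi(\sigma^k\omega)\in\omega_k\text{ for all }k\ge0\},
\]
and the first claim follows. If $\chi(\sigma\omega)\in W$, then (H1) provides $y\in\omega_0$ with $f^{\tau(\omega)}(y)=\chi(\sigma\omega)$, and $y=\chi(\omega)$ by (H2). So $\iota(W)$ contains $\bigcap_{k\ge1}\sigma^{-k}\chi^{-1}(W)$, which proves the second claim.
\end{proof}

We may therefore identify the set $\M(F,W)$ of ergodic $F$-invariant probability measures with the set of ergodic $\sigma$-invariant probability measures carried by $\iota(W)$. If $\nu\in\M(F,W)$ and $Q_\nu:=\int\tau\,d\nu<\infty$, the \emph{lift} of $\nu$ is
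\[
\Lift(\nu)(A):=\frac1{Q_\nu}\sum_{J\in S}\sum_{k=0}^{\tau(J)-1}\nu(J\cap f^{-k}A).
\]
These lifts form the class $\M_L$ of \emph{liftable} measures.

A \emph{potential} is a Borel function $\varphi$ on $I$ for which all terms of
\[
\Phi(\omega):=\sum_{k=0}^{\tau(\omega)-1}\varphi(f^k(\chi(\omega))),\qquad\omega\in\Sigma,
\]
are finite. We call $\Phi$ the \emph{induced potential} and set
\[
P_L(\varphi):=\sup_{\mu\in\M_L}E(\mu).
\]
Here, as in \cite{PS}, the definition presupposes that $\int\varphi\,d\mu$ exists in $[-\infty,\infty]$ for each $\mu\in\M_L$. This is automatic if $\varphi$ is bounded above or below.

The classical formula of Abramov \cite{Abr} says that if $T$ is an ergodic transformation of a standard probability space, then its first return map to a set of measure $q>0$ has entropy $h(T)/q$. (The noninvertible case reduces to the invertible one by natural extensions.) The other facts on entropy that we use can be found in \cite[Chapter 4]{Wal}.

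\begin{theorem}[Formulas of Abramov and Kac]\label{abramov}
Let $\nu\in\M(F,W)$ with $Q_\nu<\infty$, and let $\mu=\Lift(\nu)$. Then $\mu$ is $f$-invariant and ergodic, and
\[
h_\nu(\sigma)=Q_\nu\,h_\mu(f)<\infty,\qquad
\int\Phi\,d\nu=Q_\nu\int\varphi\,d\mu .
\]
\end{theorem}

\begin{proof}
The second formula follows from the definition of $\mu$, applied to the positive and negative parts of $\varphi$.

Consider the tower $\{(x,k):x\in W,\ 0\le k<\tau(x)\}$, with the measure $\nu/Q_\nu$ on each \emph{floor} $J\times\{k\}$. Let $T(x,k)=(x,k+1)$ if $k+1<\tau(x)$, and $T(x,k)=(F(x),0)$ otherwise. Then $T$ is measure preserving and ergodic, and its first return map to the base is $F$. So $h(T)=h_\nu(\sigma)/Q_\nu$. The map $\pi(x,k)=f^k(x)$ makes $(f,\mu)$ a factor of $T$. Hence $\mu$ is invariant and ergodic, and it remains to show that $h(T)\le h_\mu(f)$.

Every Borel subset $A\times\{k\}$ of a floor $J\times\{k\}$ is the intersection of that floor with $\pi^{-1}B$ for a Borel set $B\subseteq I$. Indeed, by (H1) we can take $B=f^{-(\tau(J)-k)}(F(A))$.

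Fix a finite partition $\alpha$ of the tower and $\delta>0$. Choose $N$ floors of total measure greater than $1-\delta$, and let $\eta$ be the partition into these floors and the rest. For each $n$ there is a finite Borel partition $\beta$ of $I$ such that $\pi^{-1}\beta$ refines $\alpha^n:=\bigvee_{i=0}^{n-1}T^{-i}\alpha$ on each of the $N$ floors. Therefore
\begin{align*}
n\,h(T,\alpha)=h(T^n,\alpha^n)
&\le h(T^n,\pi^{-1}\beta)+H(\eta)+H(\alpha^n\mid\eta\vee\pi^{-1}\beta)\\
&\le n\,h_\mu(f)+\log(N+1)+\delta n\log\operatorname{Card}\alpha .
\end{align*}
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{Thermodynamics of the Full Shift of Countable Type}\label{shift}

For a Borel function $\Psi:\Sigma\to\mathbb R$ put $\Psi_n=\sum_{k=0}^{n-1}\Psi\circ\sigma^k$ and
\[
Z_n=\sum_{|w|=n}\ \sup_{[w]}e^{\Psi_n}.
\]
We call $\Psi$ \emph{summable} if $Z_1<\infty$; it is then bounded above. We say that $\Psi$ has \emph{bounded distortion} (Bowen's property) if there is $V\ge0$ such that, for every $n$, the oscillation of $\Psi_n$ on each cylinder of length $n$ is at most $V$. In that case
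\[
e^{-V}Z_nZ_k\le Z_{n+k}\le Z_nZ_k .
\]
If $\Psi$ has both properties, Fekete's lemma, applied to $\log Z_n$ and to $V-\log Z_n$, shows that the \emph{pressure} $P=P(\Psi):=\lim\frac1n\log Z_n$ is finite and that
\begin{equation}\label{fekete}
1\le e^{-nP}Z_n\le e^V .
\end{equation}
A probability measure $m$ is a \emph{Gibbs measure} for $\Psi$ if there is $C\ge1$ such that
\begin{equation}\label{gibbs}
C^{-1}\le\frac{m[w]}{\exp(\Psi_n(\omega)-nP)}\le C
\qquad\text{whenever }|w|=n,\ \omega\in[w].
\end{equation}

\begin{theorem}\label{shifttheorem}
Assume that $\Psi$ is summable and has bounded distortion. Then:
\begin{enumerate}
\item[1.] $\Psi$ has a unique invariant Gibbs measure $m$, and $m$ is ergodic;
\item[2.] if $\nu$ is an ergodic invariant probability measure with $\int\Psi\,d\nu>-\infty$, then $h_\nu(\sigma)+\int\Psi\,d\nu\le P$, with equality if and only if $\nu=m$;
\item[3.] if $h_m(\sigma)<\infty$, then $\int\Psi\,d m>-\infty$.
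\end{enumerate}
\end{theorem}

\begin{proof}
1. Put $K=e^V$. Give a word $w$ of length $n$ the weight $p(w)=\sup_{[w]}e^{\Psi_n-nP}$, and the empty word $\emptyset$ the weight $1$. By bounded distortion and \eqref{fekete},
\begin{equation}\label{weights}
K^{-1}p(u)p(v)\le p(uv)\le p(u)p(v),\qquad 1\le\sum_{|w|=n}p(w)\le K.
\end{equation}
Define
\begin{equation}\label{average}
s_{ij}(w)=\sum_{|u|=i,\ |v|=j}p(uwv),\qquad
s^N(w)=\frac1{N^2}\sum_{0\le i,j<N}s_{ij}(w).
\end{equation}
By \eqref{weights}, these numbers lie between $K^{-2}p(w)$ and $K^2p(w)$. There are countably many words, so along a subsequence of $N$ the averages $s^N(w)$ converge for every $w$ to a limit $s(w)$.

Now $\sum_{a\in S}s_{ij}(wa)=s_{i,j+1}(w)$ and $\sum_{a\in S}s_{ij}(aw)=s_{i+1,j}(w)$. Hence the sums $\sum_as^N(wa)$ and $\sum_as^N(aw)$ differ from $s^N(w)$ by at most $K^2p(w)/N$. Their terms are at most $K^2p(w)p(a)$, which is summable in $a$. By dominated convergence,
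\[
\sum_as(wa)=s(w)=\sum_as(aw).
\]
By Kolmogorov's theorem, $m[w]:=s(w)/s(\emptyset)$ defines an invariant probability measure. It satisfies
\begin{equation}\label{comparable}
K^{-4}p(w)\le m[w]\le K^4p(w),
\end{equation}
and so it is a Gibbs measure.

By \eqref{weights} and \eqref{comparable}, $m[uv]\ge c\,m[u]\,m[v]$ with $c=K^{-13}$. An inequality between finite measures that holds on cylinders holds on all Borel sets. Thus $m([u]\cap\sigma^{-|u|}A)\ge c\,m[u]\,m(A)$ for every Borel set $A$. If $\sigma^{-1}A=A$, the same principle gives $m(B\cap A)\ge c\,m(B)\,m(A)$ for every Borel set $B$. Taking $B=\Sigma\setminus A$ shows that $m$ is ergodic. Any invariant Gibbs measure is absolutely continuous with respect to $m$ by \eqref{gibbs}, and hence equals $m$.

2. Put
\[
H_n=-\sum_{|w|=n}\nu[w]\log\nu[w],\qquad
D_n=\sum_{|w|=n}\nu[w]\log\frac{\nu[w]}{m[w]} .
\]
Since $x\log(x/y)\ge x-y$, the second sum is well defined and nonnegative. By \eqref{gibbs},
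\begin{equation}\label{identity}
H_n+D_n=n\Bigl(P-\int\Psi\,d\nu\Bigr)+r_n,\qquad |r_n|\le\log C .
\end{equation}
In particular $H_1<\infty$, so $h_\nu(\sigma)=\lim H_n/n=\inf H_n/n$ by the Kolmogorov--Sinai theorem. Writing $\Delta=P-\int\Psi\,d\nu-h_\nu(\sigma)$, we obtain from \eqref{identity}
\[
D_n/n\to\Delta\qquad\text{and}\qquad D_n\le n\Delta+\log C .
\]
Thus $\Delta\ge0$, and $\Delta=0$ if $\nu=m$.

If $\nu\ne m$, pick a word $u$ with $\nu[u]\ne m[u]$. Let $A_n$ be the union of the cylinders $[w]$ of length $n$ such that the frequency of $u$ in $w$ is closer to $\nu[u]$ than to $m[u]$. By the ergodic theorem, $\nu(A_n)\to1$ and $m(A_n)\to0$. Jensen's inequality on $A_n$ and on its complement gives
\[
D_n\ge-\nu(A_n)\log m(A_n)-\log2\to\infty .
\]
Hence $\Delta>0$.

3. Let $S'\subseteq S$ be finite, and let $\alpha$ be the partition into the cylinders $[a]$, $a\in S'$, and the rest. By \eqref{weights} and \eqref{comparable}, $m[aw]\le K^8p(a)\,m[w]$. So the conditional probability of $[a]$, given any element of $\bigvee_{i=1}^n\sigma^{-i}\alpha$, is at most $K^8p(a)$. Therefore
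\[
h_m(\sigma)\ge\lim_{n\to\infty}H\Bigl(\alpha\Bigm|\bigvee_{i=1}^n\sigma^{-i}\alpha\Bigr)
\ge-\sum_{a\in S'}m[a]\log p(a)-8V .
\]
As $S'$ is arbitrary and $p(a)\le K$, we get $\sum_am[a]\log p(a)>-\infty$. It remains to note that $\Psi\ge\log p(a)+P-V$ on $[a]$.
\end{proof}

\section{Equilibrium Measures Associated with an Inducing Scheme}\label{main}

\subsection{Conditions on the potential}
Let $f$ admit an inducing scheme, and let $\varphi$ be a potential such that
\begin{enumerate}
\item[(A1)] $\Phi$ has bounded distortion;
\item[(A2)] $\Phi$ is summable.
\end{enumerate}
Since $\tau$ depends only on the first symbol, $\Phi-c\tau$ has bounded distortion for every $c\in\mathbb R$. Suppose that it is also summable. Theorems~\ref{abramov} and \ref{shifttheorem} then give, for every $\nu\in\M(F,W)$ with $Q_\nu<\infty$,
\begin{equation}\label{key}
Q_\nu\bigl(E(\Lift(\nu))-c\bigr)=h_\nu(\sigma)+\int(\Phi-c\tau)\,d\nu\le P(\Phi-c\tau).
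\end{equation}
(If the integral is $-\infty$, the inequality is trivial because $h_\nu(\sigma)<\infty$.) We shall use \eqref{key} for three values of $c$.

\begin{proposition}\label{finite}
Under {\rm (A1)} and {\rm (A2)}, the number $P_L(\varphi)$ is finite.
\end{proposition}

\begin{proof}
As $Q_\nu\ge1$, taking $c=0$ in \eqref{key} gives $P_L(\varphi)\le\max\{P(\Phi),0\}$. The functions $\tau$ and $\Phi$ are bounded on each cylinder $[a]$. So they are integrable for a Bernoulli measure $\nu$ whose weights are positive and decrease fast enough. By Lemma~\ref{coding}, $\nu\in\M(F,W)$, and $E(\Lift(\nu))>-\infty$ by Theorem~\ref{abramov}.
\end{proof}

We can now define the \emph{normalized} induced potential $\Phi^+:=\Phi-P_L(\varphi)\tau$ and state the last condition:
\begin{enumerate}
\item[(A3)] $\Phi^++\varepsilon\tau$ is summable for some $\varepsilon>0$.
\end{enumerate}

\begin{remark}\label{compare}
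The hypotheses of either of Theorems 4.4 and 4.5 in \cite{PS} imply (A1)--(A3). Let $V_n$ be the supremum of the oscillations of $\Phi$ on cylinders of length $n$. Both theorems require $\sum_{n\ge1}V_n<\infty$ (the second asks for $V_n\le Ar^n$ with $r<1$). This gives (A1) with $V=\sum V_n$.

Theorem 4.5 further assumes that
\[
\sum_{J\in S}\sup_Je^{\Phi\circ\iota}<\infty
\qquad\text{and}\qquad
\sum_{J\in S}\tau(J)\sup_Je^{(\Phi^++\varepsilon\tau)\circ\iota}<\infty .
\]
These imply (A2) and (A3), because the suprema over $\iota(J)$ and over $[J]$ differ by a factor of at most $e^V$.

Theorem 4.4 assumes instead that $\Phi$ and $\Phi^++\varepsilon\tau$ have finite Gurevich pressure. The Gurevich pressure of $\Psi$ is the exponential growth rate of the sum of $e^{\Psi_n(\omega)}$ over $\omega=\sigma^n\omega\in[a]$, for a fixed symbol $a$. Under bounded distortion this sum lies between $e^{-2V}Z_{n-1}\sup_{[a]}e^\Psi$ and $Z_n$. So the Gurevich pressure is finite exactly when $\Psi$ is summable, and it then equals $P(\Psi)$. The two remaining hypotheses of Theorem 4.4 (that $\Phi^+$ is bounded above and that $\tau$ is integrable for its Gibbs measure) need not be assumed here. Neither does the standing assumption of \cite{PS} that $F$ has a periodic orbit.
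\end{remark}

\subsection{Existence and uniqueness}

\begin{theorem}\label{maintheorem}
Let $f$ admit an inducing scheme satisfying {\rm (H1)--(H3)}, and let $\varphi$ satisfy {\rm (A1)--(A3)}. Then:
\begin{enumerate}
\item[1.] $P(\Phi^+)=0$, and the invariant Gibbs measure $m$ of $\Phi^+$ belongs to $\M(F,W)$ and satisfies $\int e^{\varepsilon\tau}\,dm<\infty$;
\item[2.] the lift $\mu_\varphi=\Lift(m)$ is the unique measure in $\M_L$ with $E(\mu_\varphi)=P_L(\varphi)$, and it is ergodic.
\end{enumerate}
\end{theorem}

\begin{proof}
By (A3), $\Phi^+$ is summable, so Theorem~\ref{shifttheorem} provides $m$. It is ergodic and positive on cylinders, so $m\in\M(F,W)$ by Lemma~\ref{coding}. By \eqref{gibbs} with $n=1$ and (A3), $\int e^{\varepsilon\tau}\,dm<\infty$. In particular $Q_m<\infty$, so by Theorem~\ref{abramov} the measure $\mu_\varphi$ is ergodic and $h_m(\sigma)<\infty$. Statements 3 and 2 of Theorem~\ref{shifttheorem} now show that \eqref{key} is an equality for $\nu=m$ and $c=P_L(\varphi)$:
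\begin{equation}\label{upper}
P(\Phi^+)=Q_m\bigl(E(\mu_\varphi)-P_L(\varphi)\bigr)\le0 .
\end{equation}

Choose liftable measures $\Lift(\nu_j)$ with $\delta_j:=P_L(\varphi)-E(\Lift(\nu_j))\to0$. For $c=P_L(\varphi)-\varepsilon$ and $c=P_L(\varphi)$, inequality \eqref{key} reads
\[
Q_{\nu_j}(\varepsilon-\delta_j)\le P(\Phi^++\varepsilon\tau)<\infty,
\qquad
-Q_{\nu_j}\delta_j\le P(\Phi^+).
\]
By the first inequality the sequence $Q_{\nu_j}$ is bounded, and then the second gives $P(\Phi^+)\ge0$. In view of \eqref{upper}, $P(\Phi^+)=0$ and $E(\mu_\varphi)=P_L(\varphi)$.

Finally, suppose that $E(\Lift(\nu))=P_L(\varphi)$. By \eqref{key}, $h_\nu(\sigma)+\int\Phi^+d\nu=0=P(\Phi^+)$. Statement 2 of Theorem~\ref{shifttheorem} gives $\nu=m$, so $\Lift(\nu)=\mu_\varphi$.
\end{proof}

\subsection{Ergodic properties}
The proof of the main theorem is now complete. In a separate statement \cite[Theorem 4.6]{PS}, Pesin and Senti deduce statistical properties of $\mu_\varphi$ from the work of Young. We do not reprove Young's theorem, but we check that it applies to the measure constructed above. We use the class of observables and the aperiodicity assumption that her theorem requires (compare \cite{CWZ}). The statement in \cite{PS} omits aperiodicity and describes the observables through their induced functions.

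Call a function on $\Sigma$ \emph{locally H\"older} if its oscillation on cylinders of length $n\ge1$ is at most $Ar^n$, for some $A>0$ and $r<1$. Fix $\theta\in(0,1)$. Let $\mathcal H$ be the class of bounded functions $G(\omega,k)$ on the tower over $\Sigma$ for which there is $L$ such that $|G(\omega,k)-G(\omega',k)|\le L\theta^n$ whenever $\omega$ and $\omega'$ lie in the same cylinder of length $n\ge1$.

Young's theorem \cite[Theorems 1, 3 and 4]{You} is as follows. Let $\rho$ be a finite measure on $\Sigma$ for which each branch $\sigma:[a]\to\Sigma$ has a positive Jacobian, and assume that the logarithm of the Jacobian is locally H\"older. Assume also that $\rho(\tau>n)$ decays exponentially and that $\gcd\{\tau(J):J\in S\}=1$. Then the tower map has a unique invariant probability measure that is absolutely continuous with respect to $\rho$ on each floor. For functions in $\mathcal H$, this measure has exponential decay of correlations and satisfies the central limit theorem, with positive variance unless the function is cohomologous to a constant.

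\begin{corollary}
In Theorem~\ref{maintheorem}, assume in addition that $\Phi$ is locally H\"older and that $\gcd\{\tau(J):J\in S\}=1$. Then $\mu_\varphi$ has exponential decay of correlations and satisfies the central limit theorem for the Borel functions $g$ on $I$ such that $(\omega,k)\mapsto g(f^k(\chi(\omega)))$ belongs to $\mathcal H$.
\end{corollary}

\begin{proof}
Take $\Psi=\Phi^+$ in \eqref{average}, and let $\rho[w]$ be a subsequential limit of the one-sided averages $\frac1N\sum_{j<N}s_{0j}(w)$. As before, this defines a finite measure with $K^{-2}p(w)\le\rho[w]\le K^2p(w)$. So $\rho$ and $m$ are bounded by multiples of each other, and $\rho(\tau>n)$ decays exponentially.

Let $|w|=n$ and $\omega\in[w]$. Since $P(\Phi^+)=0$, all the ratios $p(awv)/p(wv)$ are within a factor $e^{V_{n+1}}$ of $e^{\Phi^+(a\omega)}$, and hence so is $\rho[aw]/\rho[w]$. Letting $n\to\infty$, we see that the Jacobian of $\rho$ is $e^{-\Phi^+}$. Thus Young's theorem applies. By uniqueness, its invariant measure is the tower measure of $m$, which projects to $\mu_\varphi$.
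\end{proof}

\end{document}
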